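\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[A short proof of Dorronsoro's theorem]{A short proof of Dorronsoro's theorem\\ in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract}
F\"assler and Orponen proved a square function estimate for the approximation of horizontal Sobolev functions on $\He^{n}$ by affine functions of the horizontal variables. We give a short proof, valid for all $1 < p < \infty$. It rests on Taylor's formula in one variable, the Hardy--Littlewood maximal theorem, and the Littlewood--Paley inequality for a smooth bump function. Fractional Sobolev spaces, Riesz transforms, Poincar\'e inequalities and complex interpolation are not used. The same argument gives the fractional version of the estimate for all orders $0 < \alpha < 2$ at once.
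\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\He^{n}$ is the set $\R^{2n} \times \R$ with the group law
\[ (z,t) \cdot (z',t') = \Big(z + z',\; t + t' + \tfrac{1}{2}\sum_{j = 1}^{n} (z_{j}z'_{n + j} - z_{n + j}z'_{j}) \Big), \]
the dilations $\delta_{r}(z,t) = (rz,r^{2}t)$, and Lebesgue measure. Its homogeneous dimension is $Q = 2n + 2$. The standard left-invariant vector fields are
\[ X_{j} = \partial_{z_{j}} - \tfrac{1}{2}z_{n + j}\partial_{t}, \quad X_{n + j} = \partial_{z_{n + j}} + \tfrac{1}{2}z_{j}\partial_{t} \quad (1 \leq j \leq n), \qquad T = \partial_{t} = [X_{1},X_{n + 1}], \]
and $\nabla_{\He}f = (X_{1}f,\ldots,X_{2n}f)$ is understood in the sense of distributions. Let $B = \{|z|^{4} + 16t^{2} < 1\}$ be the Kor\'anyi unit ball, and let $B(x,r) = x \cdot \delta_{r}B$. We write $\|\cdot\|_{p}$ for the norm of $L^{p}(\He^{n})$.

For $d \in \{0,1\}$, denote by $\calA_{d}$ the space of functions on $\He^{n}$ which are polynomials of degree at most $d$ in $z$ and do not depend on $t$. Given $f \in L^{1}_{\mathrm{loc}}(\He^{n})$, let $A^{d}_{x,r}$ be the element of $\calA_{d}$ for which $f - A^{d}_{x,r}$ is orthogonal to $\calA_{d}$ on $B(x,r)$, and put
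\[ \beta_{f,d}(x,r) := \fint_{B(x,r)} |f(y) - A^{d}_{x,r}(y)| \, dy. \]
The purpose of this note is to give a short proof of the following theorem of F\"assler and Orponen \cite[Theorem 1.3]{FO}.

\begin{thm}\label{main}
Let $1 < p < \infty$, and assume that $f$ and $\nabla_{\He}f$ belong to $L^{p}(\He^{n})$. Then
\[ Gf(x) := \left( \int_{0}^{\infty} \left[ \frac{\beta_{f,1}(x,r)}{r} \right]^{2} \frac{dr}{r} \right)^{1/2} \quad \text{satisfies} \quad \|Gf\|_{p} \lesssim_{n,p} \|\nabla_{\He}f\|_{p}. \]
\end{thm}

The Euclidean prototype is due to Dorronsoro \cite{Do}, and the proof in \cite{FO} follows his route through Sobolev spaces of fractional order $\alpha$. The range $0 < \alpha < 1$ is taken from a theorem of Coulhon, Russ and Tardivel-Nachef \cite{CRT}. The range $1 < \alpha < 2$ is reduced to it by the Poincar\'e inequality and the mapping properties of $X_{j}$ between fractional Sobolev spaces. The value $\alpha = 1$ is then reached by complex interpolation. Finally, a scaling argument removes a lower order term, and a Riesz transform estimate brings in $\nabla_{\He}f$. Ryoo \cite{Ry} extended this scheme to all Carnot groups and all $\alpha > 0$, and also proved the converse inequality, which we do not consider.

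Our proof uses none of these steps. We write $f = \int_{0}^{\infty} F_{s} \, ds$, where $F_{s}$ is the convolution of $\nabla_{\He}f$ with a bump function of width $s$ and mean zero. On a ball of radius $r$, we approximate $F_{s}$ by zero if $s \leq r$, and by its horizontal Taylor polynomial if $s > r$. The contribution of $F_{s}$ to $\beta_{f,1}(x,r)/r$ then carries the factor $\min\{s/r,r/s\}$, which is integrable against $ds/s$.

The method also covers the fractional estimate of \cite{FO}. Let $L = -\sum_{j} X_{j}^{2}$, and let $P_{u} = e^{-uL}$ be the heat semigroup. The next definition is Folland's \cite[Sections 3--4]{Fo}.

\begin{definition}\label{sobolev}
For $1 < p < \infty$ and $0 < \alpha < 2$, the space $S^{p}_{\alpha}$ consists of those $f \in L^{p}(\He^{n})$ for which the following limit exists in $L^{p}(\He^{n})$:
\[ L^{\alpha/2}f := \lim_{\epsilon \to 0} \frac{1}{\Gamma(1 - \alpha/2)} \int_{\epsilon}^{\infty} \rho^{-\alpha/2} LP_{\rho}f \, d\rho. \]
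\end{definition}

\begin{thm}[{\cite[Theorem 1.6]{FO}}]\label{general}
Let $1 < p < \infty$, $0 < \alpha < 2$, and $f \in S^{p}_{\alpha}$. Then
\[ G_{\alpha}f(x) := \left( \int_{0}^{\infty} \left[ \frac{\beta_{f,\lfloor \alpha \rfloor}(x,r)}{r^{\alpha}} \right]^{2} \frac{dr}{r} \right)^{1/2} \quad \text{satisfies} \quad \|G_{\alpha}f\|_{p} \lesssim_{n,p,\alpha} \|L^{\alpha/2}f\|_{p}. \]
\end{thm}

\subsection{Applications and related work}
In \cite[Sections 6--7]{FO}, Theorem \ref{main} is extended to $L^{q}$-based $\beta$-numbers, and then used to recover real-valued cases of the vertical versus horizontal inequalities of \cite{ANT,LN}. Both deductions start from the statement of Theorem \ref{main}, so they can be appended unchanged to the proof given here.

Several other proofs of versions of Dorronsoro's theorem are known in $\R^{n}$. They use the Fourier transform \cite{Az}, the heat flow \cite{HN}, integral geometry \cite{Or}, or harmonic approximation \cite{Hy}. The last of these treats $p = 2$ and extends to RCD spaces; in $\He^{n}$ it yields approximation by harmonic rather than affine functions.

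The plan of splitting $f$ into Littlewood--Paley pieces and applying Taylor's formula to the coarse ones is not new. It is the standard way to describe Euclidean Triebel--Lizorkin spaces by local oscillations, see Seeger \cite{Se} and Triebel \cite{Tr}. On groups, the closest arguments known to us are those of \cite{CRT} for first differences, and of De N\'apoli and D\'iaz Mart\'in \cite{DD} for symmetric second differences. (The latter differences annihilate the function $t \notin \calA_{1}$, so they do not control $\beta_{f,1}$ ball by ball.) Differences along dilation orbits go back to Giulini \cite{Gi}. What we contribute is a way to carry out the plan in $\He^{n}$ with two short computations: a Taylor expansion along the curves $\tau \mapsto x \cdot \delta_{\tau}y$, and an explicit Calder\'on-type formula which expresses $f$ directly in terms of $\nabla_{\He}f$.

Section \ref{s:prelim} collects the tools, and Section \ref{s:key} contains the estimate common to both theorems. The proof of Theorem \ref{main} ends in Section \ref{s:main}. Section \ref{s:frac} is only needed for Theorem \ref{general}.

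\section{Preliminaries}\label{s:prelim}

Fix $1 < p < \infty$. Implicit constants may depend on $n$, $p$, $\alpha$ and the kernel $\psi$ under discussion. The formulas for $X_{j}$ show that $\sum_{j} z_{j}X_{j} = \sum_{j} z_{j}\partial_{z_{j}}$. Hence, by the chain rule and left-invariance, every smooth function $F$ satisfies
\begin{equation}\label{chain}
\frac{d}{d\tau} F(x \cdot \delta_{\tau}y) = \sum_{j = 1}^{2n} z_{j} (X_{j}F)(x \cdot \delta_{\tau}y) + 2\tau t \, (TF)(x \cdot \delta_{\tau}y), \qquad y = (z,t).
\end{equation}
For a Schwartz function $\psi$, we set $\psi_{s} := s^{-Q}\psi \circ \delta_{1/s}$ and $g \ast \psi(x) := \int g(w)\psi(w^{-1} \cdot x) \, dw$. If $g \in L^{p}(\He^{n})$, then $g \ast \psi_{s}$ is smooth, and
\begin{equation}\label{deriv}
X_{j}(g \ast \psi_{s}) = s^{-1} g \ast (X_{j}\psi)_{s}, \qquad T(g \ast \psi_{s}) = s^{-2} g \ast (T\psi)_{s}.
\end{equation}
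The fields $X_{j}$ and $T$ are divergence free, so $X_{j}\psi$ and $T\psi$ have integral zero.

For a measurable function $U$ on $\He^{n} \times (0,\infty)$, write
\[ \tn{U}_{p} := \bigg\| \bigg( \int_{0}^{\infty} |U(\cdot,s)|^{2} \, \frac{ds}{s} \bigg)^{1/2} \bigg\|_{p}. \]
This norm obeys Minkowski's integral inequality, and it does not change if $s$ is replaced by a constant multiple of $s$.

We quote two textbook results. The first is that the Hardy--Littlewood maximal operator $Mw(x) = \sup_{r > 0} \fint_{B(x,r)} |w|$ is bounded on $L^{q}(\He^{n})$ for $1 < q \leq \infty$, see \cite[Chapter 2]{FoS}. The second is the basic Littlewood--Paley inequality.

\begin{thm}[{\cite[Theorem 7.7]{FoS}}]\label{LP}
If $\psi$ is a Schwartz function on $\He^{n}$ with $\int \psi = 0$, then $U(x,s) := g \ast \psi_{s}(x)$ satisfies $\tn{U}_{p} \lesssim \|g\|_{p}$ for all $g \in L^{p}(\He^{n})$.
\end{thm}

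For Theorem \ref{main}, this is only applied to a fixed finite list of kernels in $C^{\infty}_{c}(\He^{n})$. The next two lemmas are well known, and we include their proofs. The first is essentially \cite[Lemma 2.1]{FO}. The second is a linear case of the Fefferman--Stein inequality, with the duality argument of \cite{FeS}.

\begin{lemma}\label{seminorm}
The map $F \mapsto \beta_{F,d}(x,r)$ is a continuous seminorm on $L^{1}(B(x,r))$, and
\[ \beta_{F,d}(x,r) \lesssim \fint_{B} |F(x \cdot \delta_{r}y) - A(y)| \, dy, \qquad A \in \calA_{d}. \]
\end{lemma}

\begin{proof}
Let $\{e_{i}\}$ be an orthonormal basis of $\calA_{d} \subset L^{2}(B)$. The projection $\Pi v := \sum_{i} e_{i} \int_{B} ve_{i}$ is bounded on $L^{1}(B)$, because the $e_{i}$ are bounded on $B$. The substitution $y \mapsto x \cdot \delta_{r}y$ has constant Jacobian and preserves $\calA_{d}$. So, with $v(y) := F(x \cdot \delta_{r}y)$, we have $\beta_{F,d}(x,r) = \fint_{B} |(I - \Pi)v| = \fint_{B} |(I - \Pi)(v - A)|$. Both claims follow.
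\end{proof}

\begin{lemma}\label{averages}
For $U \geq 0$ and $\lambda > 0$, let $E_{\lambda}U(x,s) := \fint_{B(x,\lambda s)} U(y,s) \, dy$. Then $\tn{E_{\lambda}U}_{p} \lesssim \tn{U}_{p}$, with a constant independent of $\lambda$.
\end{lemma}

\begin{proof}
Averaging over balls of a fixed radius is a symmetric operator. If $p \geq 2$, $q = (p/2)'$, and $w \geq 0$, then Jensen's inequality and this symmetry give
\[ \iint (E_{\lambda}U)^{2} \, w(x) \, dx \, \frac{ds}{s} \leq \iint U^{2} \, Mw(x) \, dx \, \frac{ds}{s} \lesssim \tn{U}_{p}^{2}\|w\|_{q}. \]
Taking the supremum over $\|w\|_{q} \leq 1$ settles this case. Since $E_{\lambda}$ is symmetric with respect to $dx \, ds/s$, the case $p < 2$ follows by duality.
\end{proof}

\section{The $\beta$-numbers of a convolution}\label{s:key}

Only the case $d = \alpha = 1$ of the following proposition is needed for Theorem \ref{main}.

\begin{proposition}\label{key}
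Let $d \in \{0,1\}$ and $0 < \alpha < d + 1$. Let $g \in L^{p}(\He^{n})$, and let $\psi$ be a Schwartz function with $\int \psi = 0$. Then
\[ W(x,r) := \frac{1}{r^{\alpha}} \int_{0}^{\infty} s^{\alpha} \beta_{g \ast \psi_{s},d}(x,r) \, \frac{ds}{s} \quad \text{satisfies} \quad \tn{W}_{p} \lesssim \|g\|_{p}. \]
\end{proposition}

\begin{proof}
Put $b_{\lambda}(x,s) := \beta_{g \ast \psi_{s},d}(x,\lambda s)$. The substitution $s = r/\lambda$ gives
\[ W(x,r) = \int_{0}^{\infty} \lambda^{-\alpha} \, b_{\lambda}(x,r/\lambda) \, \frac{d\lambda}{\lambda}, \qquad \text{so} \qquad \tn{W}_{p} \leq \int_{0}^{\infty} \lambda^{-\alpha} \tn{b_{\lambda}}_{p} \, \frac{d\lambda}{\lambda}. \]
Since $0 < \alpha < d + 1$, it is enough to show that
\begin{equation}\label{goal}
\tn{b_{\lambda}}_{p} \lesssim \min\{1,\lambda^{d + 1}\} \|g\|_{p}, \qquad \lambda > 0.
\end{equation}
Let $D$ range over the products of at most two of the fields $X_{1},\ldots,X_{2n},T$, including the identity, and define
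\[ H(x,s) := \sum_{D} |g \ast (D\psi)_{s}(x)|. \]
Every $D\psi$ has integral zero. Thus Lemma \ref{averages} and Theorem \ref{LP} yield
\begin{equation}\label{Hbound}
\tn{E_{\tau}H}_{p} \lesssim \tn{H}_{p} \lesssim \|g\|_{p}, \qquad \text{uniformly in } \tau > 0.
\end{equation}
Lemma \ref{seminorm} with $A = 0$ shows that $b_{\lambda} \lesssim E_{\lambda}H$, which proves \eqref{goal} for $\lambda \geq 1$.

Now let $\lambda < 1$. Fix $x$, $s$, and $y = (z,t) \in B$. Write $F := g \ast \psi_{s}$, and consider
\[ \theta(\tau) := F(x \cdot \delta_{\tau s}y), \qquad 0 \leq \tau \leq 1. \]
Let $V_{\tau} := \sum_{j} z_{j}X_{j} + 2\tau tT$, where the coordinates of $y$ are regarded as constants. By \eqref{chain} and \eqref{deriv},
\[ \theta'(\tau) = [g \ast (V_{\tau}\psi)_{s}](x \cdot \delta_{\tau s}y), \qquad \theta''(\tau) = [g \ast (V_{\tau}^{2}\psi + 2tT\psi)_{s}](x \cdot \delta_{\tau s}y). \]
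As $|z|,|t|,\tau \leq 1$, both derivatives are bounded by a constant times $H(x \cdot \delta_{\tau s}y,s)$. The Taylor polynomial of $\theta$ of degree $d$ at $0$, evaluated at $\lambda$, is
\[ A(y) := \begin{cases} F(x), & d = 0, \\ F(x) + \lambda s \sum_{j} z_{j}X_{j}F(x), & d = 1. \end{cases} \]
Note that $A$, as a function of $y$, belongs to $\calA_{d}$. By Taylor's formula,
\[ |F(x \cdot \delta_{\lambda s}y) - A(y)| \leq \lambda^{d} \int_{0}^{\lambda} |\theta^{(d + 1)}(\tau)| \, d\tau \lesssim \lambda^{d} \int_{0}^{\lambda} H(x \cdot \delta_{\tau s}y,s) \, d\tau. \]
Averaging over $y \in B$ and using Lemma \ref{seminorm}, we obtain $b_{\lambda} \lesssim \lambda^{d} \int_{0}^{\lambda} E_{\tau}H \, d\tau$. Now \eqref{goal} follows from Minkowski's inequality and \eqref{Hbound}.
\end{proof}

\section{The case $\nabla_{\He}f \in L^{p}$}\label{s:main}

It remains to decompose $f$ into convolutions of the kind just treated.

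\begin{lemma}\label{reproducing}
There exist $\psi^{1},\ldots,\psi^{2n} \in C^{\infty}_{c}(\He^{n})$, each with integral zero, such that whenever $f$ and $\nabla_{\He}f$ belong to $L^{p}(\He^{n})$,
\[ f = \lim_{\epsilon \to 0, \, R \to \infty} \int_{\epsilon}^{R} \sum_{j = 1}^{2n} (X_{j}f) \ast \psi^{j}_{s} \, ds \qquad \text{in } L^{1}_{\mathrm{loc}}(\He^{n}). \]
\end{lemma}

\begin{proof}
Choose $\varphi \in C_{c}^{\infty}(\He^{n})$ with $\int \varphi = 1$ and $\varphi(-z,t) = \varphi(z,t)$. Using $\sum_{j} z_{j}X_{j} = \sum_{j} z_{j}\partial_{z_{j}}$ and $T = X_{1}X_{n + 1} - X_{n + 1}X_{1}$, we compute
\[ -\partial_{s}\varphi_{s}\big|_{s = 1} = Q\varphi + \sum_{j} z_{j}\partial_{z_{j}}\varphi + 2t\partial_{t}\varphi = \sum_{j} X_{j}(z_{j}\varphi) + 2T(t\varphi) = \sum_{j} X_{j}\eta^{j}, \]
where
\[ \eta^{1} := z_{1}\varphi + 2X_{n + 1}(t\varphi), \qquad \eta^{n + 1} := z_{n + 1}\varphi - 2X_{1}(t\varphi), \qquad \eta^{j} := z_{j}\varphi \ \text{ otherwise}. \]
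Each $\eta^{j}$ has integral zero, since $z_{j}\varphi$ is odd in $z$ and the remaining terms are derivatives. By scaling, $-\partial_{s}\varphi_{s} = \sum_{j} X_{j}(\eta^{j}_{s})$ for all $s > 0$.

Set $\psi^{j}(y) := -\eta^{j}(y^{-1})$ and $u_{s}(x) := \int f(x \cdot y)\varphi_{s}(y) \, dy$. By left-invariance and the definition of the distributional derivative,
\[ -\partial_{s}u_{s}(x) = -\sum_{j} \int (X_{j}f)(x \cdot y) \, \eta^{j}_{s}(y) \, dy = \sum_{j} (X_{j}f) \ast \psi_{s}^{j}(x). \]
The integral in the statement therefore equals $u_{\epsilon} - u_{R}$. Finally, $u_{\epsilon} \to f$ in $L^{p}(\He^{n})$, while $\|u_{R}\|_{\infty} \leq R^{-Q/p}\|\varphi\|_{p'}\|f\|_{p} \to 0$ by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply the continuous seminorm of Lemma \ref{seminorm} to the formula in Lemma \ref{reproducing}. For all $x \in \He^{n}$ and $r > 0$, this gives
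\[ \frac{\beta_{f,1}(x,r)}{r} \leq \sum_{j = 1}^{2n} \frac{1}{r} \int_{0}^{\infty} \beta_{(X_{j}f) \ast \psi_{s}^{j},1}(x,r) \, ds. \]
The $\tn{\cdot}_{p}$-norm of the left hand side is $\|Gf\|_{p}$. By Proposition \ref{key} with $d = \alpha = 1$, the norm of the $j$-th term on the right is $\lesssim \|X_{j}f\|_{p}$.
\end{proof}

\section{The case $f \in S^{p}_{\alpha}$, $0 < \alpha < 2$}\label{s:frac}

Here the heat semigroup takes over the role of Lemma \ref{reproducing}. We use the standard fact that $P_{u}f = f \ast h_{\sqrt{u}}$ for a Schwartz function $h$ with $\int h = 1$, see \cite[Chapter 1, Section G]{FoS}. By \eqref{deriv},
\begin{equation}\label{heat}
(-\partial_{u})^{k}P_{u}f = L^{k}P_{u}f = u^{-k} f \ast (L^{k}h)_{\sqrt{u}}, \qquad k = 1,2.
\end{equation}
In particular $\|L^{k}P_{u}\|_{L^{p} \to L^{p}} \lesssim u^{-k}$. Differentiating the identity $P_{w}P_{\rho} = P_{w + \rho}$ in both parameters shows that $(LP_{w})(LP_{\rho}) = L^{2}P_{w + \rho}$.

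\begin{proof}[Proof of Theorem \ref{general}]
Write $a := \alpha/2 \in (0,1)$, $d := \lfloor \alpha \rfloor$, and $g := L^{a}f$. Applying the bounded operator $LP_{w}$ to the limit in Definition \ref{sobolev}, we get
\[ LP_{w}g = \frac{1}{\Gamma(1 - a)} \int_{0}^{\infty} \rho^{-a} L^{2}P_{w + \rho}f \, d\rho, \qquad w > 0. \]
Since $\int_{0}^{\sigma} v^{a - 1}(\sigma - v)^{-a} \, dv = \Gamma(a)\Gamma(1 - a)$, Fubini's theorem gives
\begin{equation}\label{subord}
\frac{1}{\Gamma(a)} \int_{0}^{\infty} v^{a - 1} LP_{u + v}g \, dv = \int_{0}^{\infty} L^{2}P_{u + \sigma}f \, d\sigma = LP_{u}f, \qquad u > 0.
\end{equation}
These integrals converge absolutely in $L^{p}(\He^{n})$ by the norm bounds above.

As in the proof of Lemma \ref{reproducing}, $\int_{\epsilon}^{R} LP_{u}f \, du = P_{\epsilon}f - P_{R}f$ tends to $f$ in $L^{1}_{\mathrm{loc}}(\He^{n})$. Fix $x$ and $r$, and abbreviate $\beta(F) := \beta_{F,d}(x,r)$. By Lemma \ref{seminorm} and \eqref{subord},
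\begin{align*}
\beta(f) \leq \int_{0}^{\infty} \beta(LP_{u}f) \, du & \leq \frac{1}{\Gamma(a)} \int_{0}^{\infty}\!\! \int_{0}^{\infty} v^{a - 1}\beta(LP_{u + v}g) \, dv \, du \\
& = \frac{1}{\Gamma(a + 1)} \int_{0}^{\infty} w^{a}\beta(LP_{w}g) \, dw = \frac{2}{\Gamma(a + 1)} \int_{0}^{\infty} s^{\alpha}\beta(g \ast \psi_{s}) \, \frac{ds}{s}.
\end{align*}
In the last step we put $w = s^{2}$ and $\psi := Lh$, and used \eqref{heat}. The kernel $\psi$ is a Schwartz function with integral zero, and $0 < \alpha < d + 1$. Dividing by $r^{\alpha}$ and applying Proposition \ref{key}, we conclude that $\|G_{\alpha}f\|_{p} \lesssim \|g\|_{p}$.
\end{proof}

\end{document}
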